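# ∞-operads as 2-Segal ∞-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Walde proved that 2-Segal spaces are equivalent to *invertible* ∞-operads. We remove the invertibility hypothesis. A simplicial space is a right fibration over $\Delta$, and we extend the 2-Segal condition to arbitrary ∞-categories over $\Delta$. The resulting full subcategory of $(\mathrm{Cat}_\infty)_{/\Delta}$ is equivalent to the ∞-category of planar ∞-operads whose unary operations are equivalences. Allowing a marking gives all planar ∞-operads. The same holds for symmetric and cyclic ∞-operads, and Walde's equivalence is the restriction to right fibrations. We also extend his localization theorem from the terminal operad to every dendroidal space.

## 1. Introduction

Throughout, $(\mathbb T,\mathbb D)$ is either $(\Omega_\pi,\Delta)$, the planar case, or $(\Omega,\Gamma)$, the symmetric case. Here $\Omega_\pi$ and $\Omega$ are the Moerdijk–Weiss categories of rooted trees, and $\Gamma=\mathrm{Fin}_*^{\mathrm{op}}$. An *∞-operad* is a complete Segal presheaf of spaces on $\mathbb T$ [CM, DH]. "Unique" means that the space of choices is contractible.

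### 1.1 Known results

Walde [W] proved that the leaf functor $L\colon\mathbb T\to\mathbb D$ is an ∞-categorical localization at the boundary preserving maps. He deduced that $L^*$ identifies the 2-Segal presheaves on $\mathbb D$ [DK, GKT] with the *invertible* ∞-operads, those which send boundary preserving maps to equivalences. This is a severe restriction. It excludes the symmetric operads $E_n$ for $1\le n<\infty$, and every category that is not a groupoid.

The strongest related results that I know are the following.

* Burkin [Bu] proved, for an operad $P$ *in sets*, that $\Omega_{/P}$ localizes to the twisted arrow category $\mathrm{Tw}(P)$. He identified set-valued 2-Segal presheaves on $\mathrm{Tw}(P)$ with a special class of operad maps to $P$. Hoang [Ho] defined twisted arrow ∞-categories of simplicial operads.
* Hackney and Kock [HK] identified culf maps to a simplicial space with right fibrations over its edgewise subdivision.
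* Doherty and Hackney [DH] proved the comparison of models which settles Walde's conjecture on invertible cyclic ∞-operads.
* Boavida de Brito and Weiss [BW] computed mapping spaces between little disks operads as mapping spaces between configuration categories over finite sets. Their method concerns operads with contractible spaces of nullary and unary operations.

### 1.2 The 2-Segal condition for ∞-categories over $\mathbb D$

We regard an object of $\mathbb D$ as a finite set. In the planar case it is linearly ordered, with $[n]$ corresponding to its $n$ edges $\{i-1,i\}$. A morphism $f\colon A\to B$ is a family of disjoint subsets $B_a\subset B$, $a\in A$. In the planar case it is an ordered decomposition $B=B_-\sqcup\bigsqcup_a B_a\sqcup B_+$ into possibly empty intervals.

The morphism $f$ is *active* if the $B_a$ cover $B$, and *inert* if each $B_a$ is a singleton. Write $\mathbf 1$ for a singleton. For $a\in A$, let $A\circ_aB$ be obtained by replacing $a$ with $B$. There are pushout squares

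$$\begin{array}{ccc}\mathbf 1&\longrightarrow&B\\ {\scriptstyle a}\downarrow\ &&\downarrow\\ A&\longrightarrow&A\circ_aB\end{array}\tag{1}$$

with active rows and inert columns. A presheaf on $\mathbb D$ is 2-Segal, in the sense of [W], if it sends these squares to pullbacks.

A *marking* of a functor of small ∞-categories $\pi\colon E\to\mathbb D$ consists of three classes, each closed under equivalence:

* *active* morphisms, which lie over active morphisms;
* *inert* morphisms, which lie over inert morphisms;
* objects called *units*, which lie over singletons.

A *marked functor* is a functor over $\mathbb D$ preserving the three classes. The *maximal* marking takes each class as large as possible.

**Definition 1.1.** A marked ∞-category $\pi\colon E\to\mathbb D$ is *2-Segal* if the following hold.

**(S1) Factorization.** The active and the inert morphisms each contain the equivalences and are closed under composition. Every morphism factors uniquely as an active morphism followed by an inert one.

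**(S2) Boundary.** Every object $p$ receives a unique active morphism from a unit, called its *root*. For each $a\in\pi p$, it receives a unique inert morphism from a unit over $\{a\}\to\pi p$, called a *leaf*. A morphism out of $p$ is inert if its composite with every leaf of $p$ is inert.

**(S3) Grafting.** Every span consisting of a leaf $u\to p$ and a root $u\to q$ has a pushout

$$\begin{array}{ccc}u&\longrightarrow&q\\ \downarrow&&\downarrow\\ p&\longrightarrow&r\end{array}$$

which $\pi$ preserves. Here $p\to r$ is active, $q\to r$ is inert, and the composite of $p\to r$ with every other leaf of $p$ is inert. We call these pushouts *grafting squares*.

**(S4) Ungrafting.** Every inert morphism is the right-hand side of a unique grafting square.

An unmarked functor $E\to\mathbb D$ is *2-Segal* if it is so with the maximal marking. Explicitly, this means:

* active–inert factorizations lift uniquely;
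* every active or inert morphism $\mathbf 1\to\pi p$ has a unique lift with target $p$;
* every lift of the span in (1) has a pushout preserved by $\pi$, and every lift of the right-hand side of (1) extends uniquely to such a pushout.

By inspection, $\mathbb D$ itself is 2-Segal. For right fibrations we recover the usual 2-Segal condition (§6).

### 1.3 Results

In §2 we attach to each ∞-operad $X$ a marked ∞-category $\mathrm{Tw}(X)\to\mathbb D$. Its objects are the operations of $X$. A morphism $p\to p'$ is a decomposition $p'\simeq r\circ_i\big(p\circ(q_a)_a\big)$.

**Theorem A.** *The functor $\mathrm{Tw}$ is an equivalence from the ∞-category of all ∞-operads to the ∞-category of 2-Segal marked ∞-categories over $\mathbb D$.*

**Theorem B.** *Forgetting the marking gives an equivalence between the ∞-operads whose unary operations are equivalences and the full subcategory of $(\mathrm{Cat}_\infty)_{/\mathbb D}$ spanned by the 2-Segal functors. The hypothesis is sharp: the map*
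$$\mathrm{Map}(Y,X)\to\mathrm{Map}_{/\mathbb D}(\mathrm{Tw}\,Y,\mathrm{Tw}\,X)$$
*is an equivalence for all ∞-operads $Y$ if and only if every unary operation of $X$ is an equivalence.*

Call a map $Y\to X$ of ∞-operads *invertible* if $Y(T)\to Y(S)\times_{X(S)}X(T)$ is an equivalence for every boundary preserving map $S\to T$.

**Theorem C.**

1. *For every presheaf $X$ on $\mathbb T$, in particular for every ∞-operad, $\mathrm{Tw}(X)$ is the localization of $\mathbb T_{/X}$ at the boundary preserving maps.*
2. *A map $Y\to X$ of ∞-operads is invertible if and only if $\mathrm{Tw}(Y)\to\mathrm{Tw}(X)$ is a right fibration. This gives an equivalence between invertible maps to $X$ and presheaves on $\mathrm{Tw}(X)$ that send grafting squares to pullbacks.*

For terminal $X$ we have $\mathrm{Tw}(X)=\mathbb D$, and Theorem C is Walde's pair of theorems. Theorem C also extends Burkin's two results from sets to spaces. Theorems A and B are the main new results, and Theorem D in §7 is their cyclic version. The proofs do not use the theorems of [W] or [Bu].

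Several ideas are borrowed. The trees $R_f$ below are Walde's. The factorization system on $\mathrm{Tw}(P)$ for discrete $P$ is in [Bu], which also proposes a twisted arrow simplicial set of a dendroidal set. Restricting along a functor from simplices to trees follows [BW]. Definition 1.1 is close in spirit to Berger's moment categories [Be] and to the operadic categories of Batanin and Markl [BM].

## 2. The twisted arrow ∞-category

For marked ∞-categories $K$ and $E$ over $\mathbb D$, write $E[K]$ for the space of marked functors $K\to E$. A diagram in $\mathbb D$ carries no marks unless we specify them. For example, $E[A]$ is the space of objects over $A$.

When an extension of a diagram is unique in $\mathbb D$, its uniqueness in $E$ is equivalent to uniqueness among lifts of that extension. We use this without comment.

### 2.1 Subtrees

Write $\eta$ for the tree with no vertices and $C_A$ for the corolla with leaves $A$. A *subtree* of $T$ is a single edge, or a nonempty connected set of vertices together with all adjacent edges. It is determined by its root and leaves. The subtrees are the operations of the operad generated by $T$.

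Thus a morphism $\alpha\colon R\to T$ is a map on edges which sends the output of each vertex to the root of a subtree, and the inputs of that vertex bijectively to the leaves of that subtree. In the planar case these bijections must preserve order.

Let $\mathrm{Sub}(T)$ be the poset of subtrees. It lies over $\mathbb D$ by $S\mapsto LS$, where an inclusion $S\subset S'$ assigns to a leaf of $S$ the leaves of $S'$ at or above it. Mark $S\subset S'$ as active if the roots agree, and as inert if every leaf of $S$ is a leaf of $S'$. The units are the edges.

A morphism $\alpha\colon R\to T$ induces a marked functor $\alpha_*\colon\mathrm{Sub}(R)\to\mathrm{Sub}(T)$. The morphism $\alpha$ is *boundary preserving* if $\alpha_*R=T$. Each tree receives a boundary preserving *collapse map* $C_{LT}\to T$.

Given a tree $R$ and $f\colon LR\to B$, form a tree $R_f$ as follows.

* Graft an *upper* corolla $C_{B_a}$ onto each leaf $a$ of $R$.
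* Graft the root of $R$ onto an input of a *lower* corolla, whose other inputs are the remaining elements of $B$. In the planar case the root goes between $B_-$ and $B_+$.

Then $L(R\subset R_f)=f$. For a chain $\sigma=(A_0\xrightarrow{f_1}\cdots\xrightarrow{f_k}A_k)$ in $\mathbb D$, put
$$T_\sigma=(\cdots(C_{A_0})_{f_1}\cdots)_{f_k}.$$
The stages of this construction form the *universal chain* of subtrees of $T_\sigma$.

**Lemma 2.1.** *Taking the image of the universal chain gives a bijection from morphisms $T_\sigma\to T$ to chains $S_0\subset\dots\subset S_k$ in $\mathrm{Sub}(T)$ equipped with an isomorphism $\sigma\cong LS_\bullet$.*

*Proof.* For $k=0$ this is the description of morphisms above. For the inductive step, fix $\alpha\colon R\to T$ and $f\colon LR\to B$. An extension of $\alpha$ to $R_f$ gives a subtree $S\supset\alpha_*R$ and an isomorphism $B\cong LS$ identifying $f$ with $L(\alpha_*R\subset S)$.

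Conversely, these data prescribe the images of the new edges of $R_f$, which are its root and leaves. The prescription is a morphism. Indeed, the part of $S$ above $\alpha(a)$ is a subtree with leaves $B_a$. Deleting from $S$ everything above the root of $\alpha_*R$ gives the subtree required by the lower vertex. ∎

### 2.2 The construction

We identify ∞-categories with complete Segal spaces through the Rezk nerve $[k]\mapsto\mathrm{Map}([k],-)$ [R, JT]. Simplicial spaces over the Rezk nerve of $\mathbb D$ are presheaves on its category of simplices. By Lemma 2.1 and the Yoneda lemma, $\sigma\mapsto T_\sigma$ is a functor on this category of simplices.

For a presheaf $X$ on $\mathbb T$, let $\mathrm{tw}(X)$ be the simplicial space over $\mathbb D$ whose fibre over $\sigma$ is $X(T_\sigma)$. Let $\mathrm{Tw}(X)$ be its image under the left adjoint of the Rezk nerve.

The functor $\mathrm{Tw}$ preserves colimits, and Lemma 2.1 gives $\mathrm{Tw}(T)\simeq\mathrm{Sub}(T)$ naturally in $T$. Hence
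$$\mathrm{Tw}(X)\simeq\operatorname*{colim}_{(T,x)\in\mathbb T_{/X}}\mathrm{Sub}(T)\tag{2}$$
over $\mathbb D$. For $x\in X(T)$, write $x_*\colon\mathrm{Sub}(T)\to\mathrm{Tw}(X)$ for the induced functor.

Now let $X$ be an ∞-operad. We regard a point of $X(T)$ as a labelling of $T$ by colours and operations. By completeness, $X(\eta)\to X(C_{\mathbf 1})$ is the inclusion of the components consisting of equivalences. The Segal condition then gives:

**(E)** If $T'$ is obtained from $T$ by erasing some unary vertices, then $X(T')\to X(T)$ is the inclusion of the components on which those vertices are labelled by equivalences.

**Proposition 2.2.** *For an ∞-operad $X$, the simplicial space $\mathrm{tw}(X)$ is a complete Segal space. Thus $\mathrm{Tw}(X)[\sigma]\simeq X(T_\sigma)$.*

*Proof.* Let $C\to R$ be the collapse map and let $f\colon LR\to B$. The maps $X(R_f)\to X(R)$ and $X(C_f)\to X(C)$ are base changes of the same map, namely the one sending labels of the new corollas to the colours of their attaching edges. Therefore
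$$X(R_f)\simeq X(R)\times_{X(C)}X(C_f).\tag{3}$$
By induction, this gives the Segal condition over each $\sigma$.

Since the nerve of $\mathbb D$ is complete, completeness can be checked in the fibre over each object $A$. A morphism there is a point of $X(C_A)$ together with a unary operation attached to each external edge. Composition composes these unary operations. So if the morphism is an equivalence, all of them are equivalences. By (E), the degeneracy map is an equivalence onto the space of morphisms with this property. ∎

For example, in $\mathrm{Tw}(E_n)$ the space of morphisms from the nullary operation to the identity is $E_n(2)\simeq S^{n-1}$.

We mark $\mathrm{Tw}(X)$ as follows. A morphism over $f$ is a labelling of $T_f$.

* It is active if $f$ is active and the lower vertex, which is then unary, is labelled by an equivalence.
* It is inert if $f$ is inert and all upper vertices are labelled by equivalences.
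* The units are the unary operations that are equivalences.

This marking is natural in $X$, and for $X=T$ it is the marking of $\mathrm{Sub}(T)$. Proposition 2.2 and (E) immediately give the following.

**Lemma 2.3.** *Let $K$ be a chain $\sigma$ in which some successive arrows are marked active or inert, and the first object is possibly marked as a unit. Let $T_K$ be obtained from $T_\sigma$ by erasing the corresponding unary vertices. Restricting $x_*$ to the universal chain $K\to\mathrm{Sub}(T_K)$ gives an equivalence*
$$X(T_K)\simeq\mathrm{Tw}(X)[K],$$
*natural in the ∞-operad $X$.* ∎

In particular, every marked object or morphism of $\mathrm{Tw}(X)$ is the image under some $x_*$ of one with the same mark. By the Yoneda lemma, restriction maps between the spaces in Lemma 2.3 are induced by the tree morphisms that classify the restricted chains.

## 3. Proof of Theorem C(1)

Let $\mathcal P\to\mathbb T_{/X}$ be the cocartesian fibration classified by $(T,x)\mapsto\mathrm{Sub}(T)$. Its objects are triples $(T,x,S)$. A morphism to $(T',x',S')$ is a morphism $\alpha$ in $\mathbb T_{/X}$ with $\alpha_*S\subset S'$, and it is cocartesian exactly when $\alpha_*S=S'$. By (2) and [HTT, 3.3.4.3], $\mathrm{Tw}(X)$ is the localization of $\mathcal P$ at the cocartesian morphisms.

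Define functors
$$s(T,x)=(T,x,T),\qquad \rho(T,x,S)=(S,x|_S).$$
The functor $s$ sends boundary preserving maps to cocartesian morphisms, and $\rho$ does the reverse. We have $\rho s\simeq\mathrm{id}$. The inclusions $S\subset T$ define a transformation $s\rho\to\mathrm{id}$ with cocartesian components. So $s$ and $\rho$ induce inverse equivalences of the localizations. ∎

The localization functor is $(T,x)\mapsto x_*(T)$. For terminal $X$ it is $L$.

## 4. Twisted arrow ∞-categories are 2-Segal

**Proposition 4.1.** *For every ∞-operad $X$, the marked ∞-category $E=\mathrm{Tw}(X)$ is 2-Segal.*

*Proof.* **(S1).** Identities are active and inert. By Lemma 2.3, a composable pair of active morphisms is the image of such a pair in some $\mathrm{Sub}(T)$, so its composite is active. The same argument applies to inert morphisms.

Let $K$ be the marked active–inert factorization of a morphism $f$ in $\mathbb D$. In $T_K$, the first step adds only the upper corollas of $T_f$, and the second adds only the lower corolla. So $T_f\to T_K$ is an isomorphism, and composition $E[K]\to E[f]$ is an equivalence.

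**(S2).** Let $K$ be an active or inert arrow $\mathbf 1\to A$, marked accordingly, with its source marked as a unit. Then $T_K=C_A$, and the target map $E[K]\to E[A]$ is an equivalence. This gives roots and leaves.

A morphism $\varphi\colon p\to p'$ over $f$ is a labelling $x$ of $T_f$. Its composite with the leaf $a$ is $x_*(a\subset T_f)$. This composite is inert exactly when the upper vertex at $a$ is unary and labelled by an equivalence. If that holds for all $a$, then $\varphi$ is inert.

**(S3).** Let $G$ be the two-vertex tree obtained by grafting $C_B$ onto the leaf $a$ of $C_A$, and let $e$ be its inner edge. The square
$$Q=\{e,C_A,C_B,G\}\subset\mathrm{Sub}(G)$$
lies over (1). Let $V\subset Q$ be its span. In both posets, mark only the unit $e$, the inert arrow $e\subset C_A$ and the active arrow $e\subset C_B$. By Lemma 2.3 and the Segal condition,
$$X(G)\xrightarrow{\ \simeq\ }E[V]\simeq X(C_A)\times_{X(\eta)}X(C_B).\tag{4}$$
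So every span in (S3) is $x_*|_V$ for some $x\in X(G)$. The square $x_*|_Q$ has the required marking properties, since they hold in $\mathrm{Sub}(G)$. It remains to show that it is a pushout.

Fix $g\colon LG\to D$ in $\mathbb D$. Extend $Q\to\mathrm{Sub}(G_g)$ to the cone $Q^{\triangleright}$ by sending the cone point to $G_g$. We obtain a commutative diagram

$$\begin{array}{ccccc}X(G_g)&\to&E[Q^{\triangleright}]&\to&E[V^{\triangleright}]\\ \downarrow&&\downarrow&&\downarrow\\ X(G)&\to&E[Q]&\to&E[V].\end{array}\tag{5}$$

The left square is a pullback, because both of its vertical maps are base changes of the source map $E[g]\to E[LG]$. For the first this is (3). For the second it holds because $Q$ has a terminal object.

We claim that the top composite is an equivalence. Cut $G_g$ at $e$ into a lower tree $G^-$ and an upper tree $G^+$, with collapse maps $C^\pm\to G^\pm$. The poset $V^{\triangleright}$ is the union of the triangles
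$$e\subset C_A\subset G_g\qquad\text{and}\qquad e\subset C_B\subset G_g$$
along the arrow $e\subset G_g$. The trees that Lemma 2.3 assigns to these three chains are, respectively,
$$G^-\cup_eC^+,\qquad C^-\cup_eG^+,\qquad C^-\cup_eC^+.$$
The top composite is therefore the map
$$X(G^-\cup_eG^+)\to X(G^-\cup_eC^+)\times_{X(C^-\cup_eC^+)}X(C^-\cup_eG^+).$$
Over a fixed colour of $e$, the Segal condition splits each of the four spaces as a product of a lower and an upper factor. This proves the claim.

Both horizontal composites in (5) are now equivalences. Taking vertical fibres over $x$ shows that cocones on $x_*|_Q$ over $g$ are the same as cocones on $x_*|_V$ over the cocone determined by $g$. Since (1) is a pushout, every cocone on $LV$ comes from a unique $g$. So restriction is an equivalence between the spaces of all cocones on $x_*|_Q$ and on $x_*|_V$. Taking fibres over each possible cone point in $E$ shows that $x_*|_Q$ is a pushout.

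**(S4).** By (4) and (S3), the map $x\mapsto x_*|_Q$ identifies $X(G)$ with the space of grafting squares over (1). If $K$ is the right-hand side of (1), marked inert, then $T_K=G$. So restriction to the right-hand side is the equivalence $X(G)\simeq E[K]$ of Lemma 2.3. ∎

## 5. Reconstructing the operad

Let $E$ be a 2-Segal marked ∞-category. Define a presheaf on $\mathbb T$ by
$$NE(T)=E[\mathrm{Sub}(T)].$$
We use three immediate consequences of uniqueness in (S1) and (S2):

* a morphism that is both active and inert is an equivalence;
* if $\varphi$ and $\psi\varphi$ are active, then so is $\psi$;
* an active morphism between units is an equivalence.

**Lemma 5.1.** *Let $p$ have leaves $u_a\to p$, $a\in\pi p$. Let $I\subset\pi p$, and let $u_a\to q_a$ be active for $a\in I$. The diagram $(p\leftarrow u_a\to q_a)_{a\in I}$ has a colimit, which $\pi$ preserves. A cocone with vertex $r$ is a colimit if and only if*

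$(*)$ *$p\to r$ is active, each $q_a\to r$ is inert, and $u_b\to p\to r$ is inert for each $b\notin I$.*

*Proof.* We construct a colimit satisfying $(*)$ and preserved by $\pi$, by induction on $I$. For $I=\varnothing$, take $p$.

Suppose $r$ is such a colimit for $I$. Then $\pi r$ is obtained from $\pi p$ by replacing each $a\in I$ with $\pi q_a$. By $(*)$, the leaves of $r$ are therefore the morphisms $u_b\to r$ for $b\notin I$, together with the composites of the leaves of each $q_a$ with $q_a\to r$.

For $c\notin I$, graft $q_c$ onto the leaf $u_c\to r$. The result $r'$ is the colimit for $I\cup\{c\}$, and $\pi$ preserves it. By (S3), $r\to r'$ is active, $q_c\to r'$ is inert, and all other leaves of $r$ remain inert in $r'$. By the last clause of (S2), $q_a\to r'$ is inert for $a\in I$. So $(*)$ holds for $r'$.

Conversely, let $r''$ be the vertex of any cocone satisfying $(*)$, and let $\gamma\colon r\to r''$ be the morphism from the colimit. It is active by cancellation. By the description of the leaves of $r$, its composite with each leaf is inert. So $\gamma$ is also inert, and hence an equivalence. ∎

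Taking $I$ to be a singleton shows that marked functors between 2-Segal marked ∞-categories preserve grafting squares.

**Lemma 5.2.** *A functor $F\colon\mathrm{Sub}(T)\to E$ over $\mathbb D$ is marked if and only if, for every subtree $S$, it sends the inclusions of the root and leaves of $S$ to the root and leaves of $F(S)$.*

*Proof.* Necessity is clear. Conversely, taking $S$ to be an edge shows that $F$ preserves units. It preserves active morphisms by cancellation, and inert morphisms by the last clause of (S2). ∎

**Proposition 5.3.** *$NE$ is an ∞-operad. Its space of colours is the space of units of $E$, and $NE(C_A)\simeq E[A]$.*

*Proof.* The poset $\mathrm{Sub}(\eta)$ is a single unit. The poset $\mathrm{Sub}(C_A)$ is the cone on the set of edges of $C_A$. The two identifications follow, the second by (S2).

*The Segal condition.* Let $T$ have root corolla $C_A$, and let $T_a$ be the part of $T$ above $a\in A$. By induction on trees, it suffices to prove
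$$NE(T)\simeq NE(C_A)\times_{NE(\eta)^A}\prod_{a\in A}NE(T_a).\tag{6}$$
Put
$$P=\mathrm{Sub}(C_A)\cup\bigcup_a\mathrm{Sub}(T_a)\subset\mathrm{Sub}(T).$$
The pieces of this union are downward closed and meet only in the edges $a$. So the nerve of $P$ is obtained by gluing their nerves at these points, and the right side of (6) is $E[P]$.

A subtree $S\notin P$ consists of $C_A$ and subtrees $S_a\subset T_a$ with root $a$. Consider the diagram
$$(C_A\supset a\subset S_a)_{a\in A}\tag{7}$$
in $P_{/S}$. For $R\in P_{/S}$, the indices whose term in (7) contains $R$ form a single span if $R$ is one of the edges $a$, and a single point otherwise. Hence (7) is cofinal [HTT, 4.1.3.1].

It follows that a functor $F$ on $\mathrm{Sub}(T)$ is left Kan extended from $P$ exactly when each such $F(S)$ is the colimit of $F$ applied to (7). By Lemma 5.1, every marked functor $\mathrm{Sub}(T)\to E$ has this property. So does $L\colon\mathrm{Sub}(T)\to\mathbb D$.

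Conversely, let $F_0\colon P\to E$ be marked. By Lemma 5.1 it has a left Kan extension $F$, which $\pi$ preserves. Thus the identification $\pi F_0\simeq L|_P$ extends uniquely to $\pi F\simeq L$. For $S\notin P$, condition $(*)$ says that $F(C_A)\to F(S)$ is active and each $F(S_a)\to F(S)$ is inert. The root of $S$ is the root of $C_A$, and each leaf of $S$ is a leaf of some $S_a$. So $F$ is marked by Lemma 5.2. Uniqueness of Kan extensions [HTT, 4.3.2.15] now gives (6).

*Completeness.* The degeneracy $NE(\eta)\to NE(C_{\mathbf 1})\simeq E[\mathbf 1]$ is the inclusion of the units. We must show that a unary operation $p$ with an inverse $p'$ is a unit.

Take a linear tree with vertices $v_1,v_2,v_3$, listed from the root, and let $e_i$ be the output of $v_i$. By the Segal condition there is a marked functor $F$ labelling these vertices by $p,p',p$. Then $F(v_1v_2)$ and $F(v_2v_3)$ are units. Consider
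$$F(e_1)\to F(v_1)\to F(v_1v_2)\to F(v_1v_2v_3).$$
The composite of the first two arrows is active between units, so it is an equivalence. By Lemma 5.1, the composite of the last two is a pushout of $F(e_2)\to F(v_2v_3)$, which is an equivalence for the same reason. By two-out-of-six, $F(e_1)\to F(v_1)=p$ is an equivalence. So $p$ is a unit. ∎

**Proposition 5.4.** *The functor $N$ is conservative on 2-Segal marked ∞-categories.*

*Proof.* Proposition 5.3 recovers the spaces of objects and units from $NE$, naturally in $E$. We do the same for the inert and the active morphisms.

Let $K$ be an inert arrow of $\mathbb D$, marked inert. It is the right-hand side of a unique square (1). Use the notation $G,Q,V$ of §4. By Lemma 5.1, restriction to $Q$ gives maps
$$NE(G)\to\{\text{grafting squares over }LQ\}\to E[V].$$
The composite is an equivalence by the Segal condition and (S2). The second map is an equivalence by (S3). Hence (S4) shows that restriction $NE(G)\to E[K]$ is an equivalence.

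Now let $K$ be an active arrow $A\to B$, marked active. The tree $T_K$ is $C_A$ with the corollas $C_{B_a}$ grafted on. Let $W$ be the marked diagram $(C_A\supset a\subset C_{B_a})_{a\in A}$. Give it the cone point $T_K$, with the cone marked as in $(*)$. In
$$NE(T_K)\to E[W^{\triangleright}]\to E[W],$$
the composite is an equivalence by the Segal condition and (S2). The second map is an equivalence by Lemma 5.1.

The restriction $E[W^{\triangleright}]\to E[K]$ is also an equivalence. Indeed, extending an active morphism $p\to r$ to $W^{\triangleright}$ means choosing the leaves $u_a\to p$, and then an active–inert factorization of each composite $u_a\to r$. These choices are unique. Thus $NE(T_K)\simeq E[K]$.

Finally, by (S1), the space of all morphisms is the fibre product of the spaces of active and inert morphisms over the space of objects. So if $N\Phi$ is an equivalence, then $\Phi$ induces equivalences on the spaces of objects, of morphisms, and of each kind of marked element. Hence $\Phi$ is an equivalence of marked ∞-categories. ∎

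**Proof of Theorem A.** Let $X$ be an ∞-operad. By (2), a functor $\mathrm{Tw}(X)\to E$ over $\mathbb D$ is a compatible family of functors $\mathrm{Sub}(T)\to E$ over $\mathbb D$, indexed by $\mathbb T_{/X}$. By Lemma 2.3, it is marked exactly when every member of the family is marked. Therefore
$$E[\mathrm{Tw}(X)]\simeq\lim_{(T,x)}NE(T)\simeq\mathrm{Map}(X,NE).$$
By Propositions 4.1 and 5.3, this is an adjunction $\mathrm{Tw}\dashv N$ between the two ∞-categories of the theorem.

Its unit $X\to N\mathrm{Tw}(X)$ is $x\mapsto x_*$. By Lemma 2.3 and Proposition 5.3, it is an equivalence on $\eta$ and on corollas. Both sides are Segal, so it is an equivalence. By the triangle identity, $N$ sends the counit to an equivalence. By Proposition 5.4, the counit is an equivalence. ∎

## 6. Unmarked categories and right fibrations

**Proof of Theorem B.** By definition, the marking of $\mathrm{Tw}(X)$ is maximal exactly when every unary operation of $X$ is an equivalence. Every functor over $\mathbb D$ into a maximally marked ∞-category is marked. Theorem A therefore gives the first assertion and the "if" part of the second.

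For "only if", take $Y=\eta$. The map in question is then $X(\eta)\to X(C_{\mathbf 1})$, the inclusion of the equivalences among the unary operations. ∎

For general operads some extra structure is unavoidable. If $\mathcal C$ is a category, then $\mathrm{Tw}(\mathcal C)$ is its usual twisted arrow category, lying over $\mathbf 1$. Without the marking, it is equivalent to $\mathrm{Tw}(\mathcal C^{\mathrm{op}})$.

**Proof of Theorem C(2).** First, a conservative marked functor between 2-Segal marked ∞-categories reflects the marking. This is because an object is a unit exactly when its root is an equivalence, and a morphism is active (or inert) exactly when its inert (or active) factor is an equivalence.

Suppose that $Y\to X$ is invertible. The last-vertex map of $\mathrm{tw}$ over $\sigma$ is induced by the collapse map $C_{A_k}\to T_\sigma$. Hence
$$\mathrm{tw}(Y)_k\simeq\mathrm{tw}(X)_k\times_{\mathrm{tw}(X)_0}\mathrm{tw}(Y)_0$$
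via the last vertex. This says that $\mathrm{Tw}(Y)\to\mathrm{Tw}(X)$ is a right fibration.

Conversely, suppose that it is a right fibration, classified by a presheaf $Z$. It is conservative, so every lift of a marked functor is marked. By Theorem A, the fibre of $Y(T)\to X(T)$ over $x$ is the space of lifts of $x_*$. Since $\mathrm{Sub}(T)$ has a terminal object, this space is $Z(x_*(T))$. Boundary preserving maps preserve that terminal object, so $Y\to X$ is invertible.

It remains to determine which right fibrations $E'\to\mathrm{Tw}(X)$ occur. Give $E'$ the pulled-back marking, and let $Z$ be its presheaf. Axioms (S1) and (S2) hold automatically, because a right fibration induces equivalences on slices over objects.

Consider a grafting square $(u,p,q,r)$ in $\mathrm{Tw}(X)$. A lift of its span is a point $z\in Z(p)\times_{Z(u)}Z(q)$. The cocones on this lift form a right fibration over $\mathrm{Tw}(X)_{r/}$. Such a fibration has an initial object lying over $\mathrm{id}_r$ exactly when its fibre there is contractible. That fibre is the fibre over $z$ of
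$$Z(r)\to Z(p)\times_{Z(u)}Z(q).\tag{8}$$

If all the maps (8) are equivalences, (S3) follows. So does (S4), since a lift of a square is determined by a lift of its terminal vertex. Conversely, if $E'$ is 2-Segal, its projection preserves grafting squares by Lemma 5.1, so all the maps (8) are equivalences.

Finally, all functors over $\mathrm{Tw}(X)$ between these right fibrations are marked. The asserted equivalence follows from Theorem A. ∎

For terminal $X$, the operad corresponding to $Z$ is $T\mapsto Z(LT)$. So on right fibrations over $\mathbb D$, the functor $N$ is exactly Walde's equivalence $L^*$.

## 7. Cyclic ∞-operads

Let $\mathbb T^c$ be the category of unrooted trees with nonempty boundary, planar or not [W, DH]. Correspondingly, let $\mathbb D^c$ be Connes's category $\Lambda$ or $\mathrm{Fin}_{\neq\varnothing}^{\mathrm{op}}$. Walde's functor $L\colon\mathbb T^c\to\mathbb D^c$ records the boundary of a tree. A morphism $\alpha\colon S\to T$ sends a boundary element of $T$ to the boundary element of $S$ whose image points towards it.

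Write $\partial A$ for the set of boundary elements of $A\in\mathbb D^c$. For $\Lambda$, these are the arcs between marked points. Choosing a boundary element as root identifies $\mathbb D$ with the category of elements of the presheaf $\partial$.

Similarly, given $\alpha\colon S\to T$ and a root $t$ of $T$, there is exactly one root of $S$ that makes $\alpha$ a rooted morphism, namely the image of $t$ under $\partial L\alpha$. Thus $\mathbb D\to\mathbb D^c$ is an essentially surjective right fibration, and
$$\mathbb T\simeq\mathbb T^c\times_{\mathbb D^c}\mathbb D.$$

A *cyclic ∞-operad* is a presheaf $X$ on $\mathbb T^c$ whose restriction $X^\circ$ to $\mathbb T$ is an ∞-operad. Doherty and Hackney [DH] compare this model with simplicial cyclic operads.

For $\pi\colon E\to\mathbb D^c$, put $E^\circ=E\times_{\mathbb D^c}\mathbb D$. Its objects are pairs $(p,b)$ with $b\in\partial\pi p$, and $(E^\circ)_{/(p,b)}\simeq E_{/p}$.

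**Definition 7.1.** A *cyclic 2-Segal ∞-category* is an ∞-category $E$ over $\mathbb D^c$ together with a 2-Segal marking of $E^\circ$ satisfying:

**(Cyc)** For distinct $b,c\in\partial\pi p$, the root of $(p,b)$ and the leaf $b$ of $(p,c)$ are equivalent in $E_{/p}$.

Morphisms are functors over $\mathbb D^c$ whose pullback to $\mathbb D$ is marked.

**Theorem D.**

1. *Cyclic ∞-operads are equivalent to cyclic 2-Segal ∞-categories, by a functor $\mathrm{Tw}^c$.*
2. *Those whose unary operations are equivalences are equivalent to the full subcategory of $(\mathrm{Cat}_\infty)_{/\mathbb D^c}$ spanned by the $E$ for which $E^\circ\to\mathbb D$ is 2-Segal.*
3. *For every presheaf $X$ on $\mathbb T^c$, the ∞-category $\mathrm{Tw}^c(X)$ is the localization of $\mathbb T^c_{/X}$ at the boundary preserving maps.*

*Proof.* *The functor $\mathrm{Tw}^c$.* Given a chain $\sigma$ in $\mathbb D^c$, choose a root of its last object. This lifts $\sigma$ to a chain $\sigma^\circ$ in $\mathbb D$. An unrooted morphism $T_{\sigma^\circ}\to T$ is the same as a subtree $S\subset T$, a root of $S$, and a rooted boundary preserving morphism $T_{\sigma^\circ}\to S$. By Lemma 2.1, this is the same as a chain $S_\bullet$ in $\mathrm{Sub}(T)$ with an isomorphism $\sigma\cong LS_\bullet$ in $\mathbb D^c$.

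So Lemma 2.1 holds for unrooted trees. Define $\mathrm{tw}^c$ and $\mathrm{Tw}^c$ as in §2. Formula (2) holds as before, and the argument of §3 proves part 3.

By construction, the pullback of $\mathrm{tw}^c(X)$ to $\mathbb D$ is $\mathrm{tw}(X^\circ)$. The Segal condition is checked over simplices of $\mathbb D^c$, and completeness over objects. All of these lift to $\mathbb D$. Hence, for a cyclic ∞-operad $X$, the simplicial space $\mathrm{tw}^c(X)$ is complete Segal, and
$$\mathrm{Tw}^c(X)^\circ\simeq\mathrm{Tw}(X^\circ).$$
This supplies a 2-Segal marking.

To check (Cyc), represent $p$ by a labelling $x$ of a corolla $C$. The functor $x_*$ is marked for every rooting of $C$. So both morphisms in (Cyc) are $x_*(e_b\subset C)$, where $e_b$ is the edge at $b$.

*The inverse.* Let $E$ be cyclic 2-Segal, and let $F\colon\mathrm{Sub}(T)\to E$ be a functor over $\mathbb D^c$. Each rooting of $T$ lifts $F$ to $E^\circ$. By Lemma 5.2 and (Cyc), this lift is marked exactly when, for every subtree $S$ and every boundary element $b$ of $S$, the morphism $F(e_b\subset S)$ is the root of $(F(S),b)$. This condition does not depend on the rooting.

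Let $N^cE(T)$ be the space of functors satisfying it. These spaces form a presheaf on $\mathbb T^c$, because every tree morphism can be rooted. We have $(N^cE)^\circ\simeq N(E^\circ)$, so $N^cE$ is a cyclic ∞-operad.

As in the proof of Theorem A, formula (2) and Lemma 2.3 give an adjunction $\mathrm{Tw}^c\dashv N^c$. Its unit restricts to the unit of $\mathrm{Tw}\dashv N$, so it is an equivalence. The functor $E\mapsto E^\circ$ is conservative, because every simplex of $\mathbb D^c$ lifts to $\mathbb D$. By Proposition 5.4, $N^c$ is conservative. This proves part 1.

For the maximal marking, (Cyc) is automatic: by (S2), both morphisms are the unique lift with target $p$ of the same morphism of $\mathbb D^c$. Part 2 follows as in the proof of Theorem B. ∎
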